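# The $q$-index theorem on the standard Podleś sphere from one matrix commutator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wagner computed the equivariant $K_0$-group of the standard Podleś sphere and its pairings with twisted cyclic cohomology. He showed that two different twisted 2-cocycles both give the $q$-index of the Dąbrowski–Sitarz Dirac operator, and he established orientability and Poincaré duality. We give a short proof of all these statements. Every invariant projection is conjugate to a scalar projection $p$, and the conjugation turns the two partial derivatives into commutators with $E$ and $F$. Both pairings and the orientation formula then reduce to the single number $\operatorname{tr}(p[E,F])$. The index follows by counting multiplicities.

## 1. Earlier proofs and what is new

The main result of [W] concerns projections $P_N$, $N\in\mathbb Z$, which represent the quantum line bundles. It says that they freely generate equivariant $K_0$, and that
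$$
\tfrac12\langle\tau,P_N\rangle=\langle\phi,P_N\rangle=q\text{-ind}(P_N\bar\partial_FP_N)=[N]_q,\qquad \operatorname{ind}(P_N\bar\partial_FP_N)=N .
$$
Here $\tau$ is the Schmüdgen–Wagner volume cocycle [SW1] and $\phi$ is Krähmer's cocycle [Kr].

Wagner's is the only proof of the whole statement that I know. Parts of it have other proofs.

- Neshveyev and Tuset [NT] first showed that $\tau$ computes the $q$-index, using asymptotics of the JLO cocycle. Rennie and Senior [RS] obtain the $q$-index from the resolvent cocycle.
- Landi, Reina and Zampini [LRZ] obtain the $q$-winding numbers by integrating monopole curvatures.
- Nest and Voigt [NV] prove an equivariant Poincaré duality in $KK$-theory.
- Matassa [M] is closest to the present paper. For all quantum full flag manifolds he constructs invariant projections which in our notation are $u^*pu$. He determines when they descend to the flag manifold, proves the first formula of (7) below, and pairs the resulting 2-cycles with cocycles of Krähmer's type.

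The values above are therefore known. What is new is a proof that replaces the separate arguments by one conjugation and one computation with scalar matrices.

| Step | In [W] | Here |
|---|---|---|
| Equivariant $K_0$ | Classification of integrable representations of a crossed product [SW2] | One line showing that $uPu^*$ is constant |
| Pairing with $\tau$ | Explicit ladder coefficients, with cases for the sign of $N$ | $\operatorname{tr}(p[E,F])$ |
| Pairing with $\phi$ | A second calculation with the other $U_q$-action, again by cases | The same trace |
| Orientation | Calculation in generators and an explicit 3-chain | The same trace |
| Index | Determination of both kernels, using irreducibility and injectivity results of [SW2] | A multiplicity count |

Two classical ideas are used, and both are proved here in the form needed. The first is that a homogeneous bundle is determined by its fibre; the Hopf-algebraic version is due to Takeuchi [T]. The second is Bott's observation [B] that the index of a homogeneous operator depends only on its source and target. Frobenius reciprocity is applied to the quantum sphere in this spirit in [V].

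The proof occupies Sections 3–5. The appendices match our conventions with those of [W], verify the spectral triple axioms, and construct $\phi$. The last construction corrects a formula printed in [W].

## 2. Setting and statement

### Standard facts

The facts in this subsection are textbook material [KS]. Fix $q>0$ with $q\ne1$, and put $[n]_q=(q^n-q^{-n})/(q-q^{-1})$.

The Hopf $*$-algebra $\mathcal U=U_q(\mathfrak{su}_2)$ is generated by $E$, $F=E^*$ and an invertible $K=K^*$, with
$$
KE=qEK,\qquad KF=q^{-1}FK,\qquad [E,F]=\frac{K^2-K^{-2}}{q-q^{-1}}. \tag{1}
$$
The element $K$ is group-like. For $Y=E,F$ we have $\Delta Y=Y\otimes K+K^{-1}\otimes Y$ and $S^{-1}(Y)=-K^{-1}YK$. Also $S^2(f)=K^2fK^{-2}$ for all $f\in\mathcal U$.

The letters $V,V'$ denote finite-dimensional $*$-representations of $\mathcal U$ in which $K$ is positive. This is the usual type 1 convention, which is implicit in [W]. We write $f$ also for the operator by which $f$ acts on $V$. We have $V=\bigoplus_{N\in\mathbb Z}V(N)$, where $K=q^{N/2}$ on $V(N)$. The irreducible representation $V_l$ of spin $l$ has the simple weights $N=-2l,-2l+2,\dots,2l$.

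The algebra $\mathcal A=\mathcal O(SU_q(2))$ is spanned by the matrix coefficients of these representations, regarded as functionals on $\mathcal U$. Its counit is $\varepsilon(a)=a(1)$. It carries two commuting left actions,
$$
(f\triangleright a)(g)=a(gf),\qquad (\partial_fa)(g)=a(S^{-1}(f)g).
$$
They satisfy
$$
f\triangleright(aa')=(f_{(1)}\triangleright a)(f_{(2)}\triangleright a'),\qquad 
\partial_f(aa')=\partial_{f_{(2)}}(a)\,\partial_{f_{(1)}}(a'). \tag{2}
$$
A $\triangleright$-invariant element $a$ is the constant $\varepsilon(a)1$, as one sees by evaluating $f\triangleright a$ at $1$.

The matrix $u=u_V\in\operatorname{End}(V)\otimes\mathcal A$ of coefficients of $V$ is unitary, with $u(g)=g$ and $u^*(g)=S(g)$. Acting entrywise, we get
$$
f\triangleright u=uf,\quad f\triangleright u^*=S(f)u^*,\quad 
\partial_fu=S^{-1}(f)u,\quad \partial_f(u^*)=u^*f. \tag{3}
$$

The Haar state $h$ is faithful and invariant, and satisfies
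$$
h(aa')=h(\theta(a')a),\qquad \theta(a)=K^{-2}\triangleright\partial_{K^2}a .
$$
For the inner product $h(a^*a')$, both actions are $*$-representations and left multiplications are bounded.

Put $M_k=\{a:\partial_Ka=q^{-k/2}a\}$. By the Peter–Weyl theorem, under $\triangleright$,
$$
M_k\cong V_{|k|/2}\oplus V_{|k|/2+1}\oplus V_{|k|/2+2}\oplus\cdots. \tag{4}
$$

### The sphere and its Dirac operator

The standard Podleś sphere is $\mathcal B=M_0$. We write $\lambda=\theta^{-1}$ on $\mathcal B$. The real even spectral triple of [DS], in the form given in [SW1], is
$$
\mathcal H=\overline{M}_{-1}\oplus\overline{M}_1,\qquad 
D=\begin{pmatrix}0&\bar\partial_E\\ \bar\partial_F&0\end{pmatrix},\qquad
[D,a]=\begin{pmatrix}0&q^{1/2}\partial_Ea\\ q^{-1/2}\partial_Fa&0\end{pmatrix}\quad(a\in\mathcal B).
$$
Bars denote closures. The grading is $\gamma=\operatorname{diag}(1,-1)$. The real structure $J$ satisfies $J^2=-1$, $JD=DJ$ and $J\gamma=-\gamma J$; see Appendix B.

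### Equivariant $K$-theory

The diagonal action on $V\otimes\mathcal A$ is $f\cdot\xi=f_{(1)}(f_{(2)}\triangleright\xi)$. A matrix $X\in\operatorname{Hom}(V,V')\otimes\mathcal A$ is *invariant* if it intertwines the diagonal actions, that is, if
$$
f_{(1)}(f_{(2)}\triangleright X)=Xf\qquad(f\in\mathcal U). \tag{5}
$$
Invariant projections $P,Q$ over $\mathcal B$ are *equivalent* if $P=X^*X$ and $Q=XX^*$ for an invariant $X$ over $\mathcal B$. The Grothendieck group of the equivalence classes is $K_0^{\mathcal U}(\mathcal B)$.

We put $P_N=u^*p_Nu$, where $V=V_{|N|/2}$ and $p_N$ is the projection onto the line $V(N)$.

### The cocycles

Define linear maps $\alpha,\beta:\mathcal B^{\otimes3}\to\mathcal B$ by
$$
\alpha(a_0,a_1,a_2)=q\,a_0\,\partial_E(a_1)\,\partial_F(a_2),\qquad
\beta(a_0,a_1,a_2)=q^{-1}a_0\,\partial_F(a_1)\,\partial_E(a_2).
$$
Four maps on $\mathcal B^{\otimes 3}$ are studied in [W]:

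- the volume cocycle $\tau$;
- Krähmer's Hochschild cocycle $\kappa(a_0,a_1,a_2)=q\,\varepsilon\big(a_0(K^{-1}E\triangleright a_1)(K^{-1}F\triangleright a_2)\big)$;
- the operator $\pi_D(a_0,a_1,a_2)=a_0[D,a_1][D,a_2]$;
- the 2-form $\pi_\wedge(a_0,a_1,a_2)=a_0\,da_1\wedge da_2$.

All four factor through $\alpha$ and $\beta$:
$$
\tau=h\circ(\alpha-\beta),\qquad \kappa=\varepsilon\circ\alpha,\qquad 
\pi_D=\operatorname{diag}(q^{-1}\alpha,\;q\beta),\qquad \pi_\wedge=(\alpha-\beta)\,\omega. \tag{6}
$$
The first and last formulas are the descriptions of $\tau$ and of the volume form $\omega$ in [SW1]. The third is matrix multiplication. For the second, note that $a\in\mathcal B$ satisfies $a(K^{-1}Y)=a(Y)$, while $\varepsilon(\partial_Ea)=-q^{-1}a(E)$ and $\varepsilon(\partial_Fa)=-q\,a(F)$. So both sides equal $q\,a_0(1)a_1(E)a_2(F)$.

Let $b$ be the $\lambda$-twisted Hochschild boundary. In degree two,
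$$
b(a_0\otimes a_1\otimes a_2)=a_0a_1\otimes a_2-a_0\otimes a_1a_2+\lambda(a_2)a_0\otimes a_1 .
$$
As in [W], the cyclic cocycle $\phi$ is
$$
\phi=\kappa+\chi\circ b,\qquad\text{where the functional $\chi$ is chosen so that }\phi(1,\cdot,\cdot)=0 .
$$
Our proof applies to every such $\chi$. Appendix C constructs one.

The generalized trace is
$$
\operatorname{Tr}(X_0\otimes\dots\otimes X_n)=\sum (X_0)_{i_0i_1}\otimes\dots\otimes(X_n)_{i_ni_0}.
$$
The quantum traces $\operatorname{Tr}_\theta$ and $\operatorname{Tr}_\lambda$ are obtained by replacing $X_0$ with $K^2X_0$ and $K^{-2}X_0$, respectively. For a $\sigma$-twisted cyclic cocycle $\psi$, with $\sigma\in\{\theta,\lambda\}$, the Chern–Connes pairing is
$$
\langle\psi,P\rangle_\sigma=\begin{cases}\psi(\operatorname{Tr}_\sigma P)&\text{in degree }0,\\ -2\,\psi(\operatorname{Tr}_\sigma(P\otimes P\otimes P))&\text{in degree }2.\end{cases}
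$$

### The theorem

**Theorem.**

**(a)** The group $K_0^{\mathcal U}(\mathcal B)$ is free abelian on the classes $[P_N]$, $N\in\mathbb Z$.

In (b)–(d), let $P$ be any invariant projection over $\mathcal B$. Write $[P]=\sum m_N[P_N]$ and $d=\sum m_N[N]_q$.

**(b)** The pairings are
$$
\langle\varepsilon,P\rangle_\theta=\sum m_Nq^N,\qquad 
\langle h,P\rangle_\theta=\langle\varepsilon,P\rangle_\lambda=\sum m_Nq^{-N},\qquad
\tfrac12\langle\tau,P\rangle_\theta=\langle\phi,P\rangle_\lambda=d .
$$

**(c)** The chain
$$
\eta_P=\operatorname{Tr}_\lambda\big((1-2P)\otimes(P-\varepsilon(P))\otimes(P-\varepsilon(P))\big)
$$
satisfies
$$
b\eta_P=0,\qquad \phi(\eta_P)=d,\qquad \pi_D(\eta_P)=d\operatorname{diag}(q^{-1},-q),\qquad \pi_\wedge(\eta_P)=2d\,\omega .
$$
In particular, $\eta_{P_1}$ is an orientation in the sense of [W], and its classes in $HH_2^\lambda(\mathcal B)$ and $HC_2^\lambda(\mathcal B)$ are nonzero.

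**(d)** The operator $T=P\bar\partial_FP$ from $P(V\otimes\overline M_{-1})$ to $P(V\otimes\overline M_1)$ is Fredholm, and
$$
\operatorname{ind}T=\sum m_NN,\qquad 
q\text{-ind}\,T:=\operatorname{tr}_{\ker T}K^2-\operatorname{tr}_{\ker T^*}K^2=d .
$$

**(e)** Poincaré duality holds. The classes $[P_0],[P_1]$ form a basis of $K_0(C(S_q^2))$, in which the intersection form of $D$ has the matrix $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$.

## 3. Invariant matrices are scalar matrices

For $x\in\operatorname{Hom}(V,V')$ put $\hat x=u_{V'}^*\,x\,u_V$. This operation preserves products, adjoints and direct sums, and $\varepsilon(\hat x)=x$.

**Lemma 1.** The invariant matrices over $\mathcal B$ are exactly the $\hat x$ with $Kx=xK$.

*Proof.* If $X$ is invariant, then (3) and (5) give
$$
f\triangleright(u_{V'}Xu_V^*)=u_{V'}\,f_{(1)}(f_{(2)}\triangleright X)S(f_{(3)})\,u_V^*=\varepsilon(f)\,u_{V'}Xu_V^* .
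$$
So $u_{V'}Xu_V^*$ is a constant matrix $x$, and $X=\hat x$.

Conversely, $f\triangleright\hat x=S(f_{(1)})\hat xf_{(2)}$, which implies (5). Finally, $\partial_K\hat x=(KxK^{-1})^\wedge$. Hence $\hat x$ has entries in $\mathcal B$ exactly when $Kx=xK$. ∎

**Proof of (a).** By Lemma 1, an invariant projection is $P=\hat p$ for a scalar projection $p$ commuting with $K$. An equivalence is a scalar partial isometry commuting with $K$. So the finitely supported sequence
$$
m_N=\dim pV(N)
$$
is a complete invariant. It is additive, and $P_N$ gives the $N$-th unit vector. ∎

**Lemma 2.** Let $x\in\operatorname{End}(V)$ commute with $K$. Then
$$
\operatorname{Tr}_\lambda\hat x=\operatorname{tr}(K^{-2}x)\,1,\qquad h(\operatorname{Tr}_\theta\hat x)=\operatorname{tr}(K^{-2}x), \tag{7}
$$
$$
\partial_Y\hat x=([Y,x]K)^\wedge\qquad(Y=E,F). \tag{8}
$$

*Proof.* Scalar matrices may be moved cyclically under $\operatorname{Tr}$, and $K^{-2}S(f)=S^{-1}(f)K^{-2}$. Hence
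$$
f\triangleright\operatorname{Tr}(K^{-2}\hat x)=\operatorname{Tr}\big(f_{(2)}S^{-1}(f_{(1)})K^{-2}\hat x\big)=\varepsilon(f)\operatorname{Tr}(K^{-2}\hat x).
$$
So $\operatorname{Tr}_\lambda\hat x$ is constant, and applying $\varepsilon$ gives its value.

By (3), $\theta(u)=K^{-2}uK^{-2}$. Therefore
$$
h\operatorname{Tr}(K^2u^*xu)=h\operatorname{Tr}(\theta(u)K^2u^*x)=\operatorname{tr}(K^{-2}x).
$$

Finally, (2) and (3) give
$$
\partial_Y\hat x=u^*\big(YxK+KxS^{-1}(Y)\big)u=u^*(YxK-xYK)u. \qquad∎
$$

Now let $x,y,z$ commute with $K$. By (8) and (1),
$$
q\,\hat x\,\partial_E(\hat y)\,\partial_F(\hat z)=\big(x[E,y][F,z]K^2\big)^\wedge,\qquad
q^{-1}\hat x\,\partial_F(\hat y)\,\partial_E(\hat z)=\big(x[F,y][E,z]K^2\big)^\wedge .
$$
The factor $K^2$ cancels the $K^{-2}$ in either formula of (7). Thus
$$
\boxed{\;\alpha\operatorname{Tr}_\lambda(\hat x\otimes\hat y\otimes\hat z)
=h\,\alpha\operatorname{Tr}_\theta(\hat x\otimes\hat y\otimes\hat z)
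=\operatorname{tr}\big(x[E,y][F,z]\big)\;} \tag{9}
$$
and the same holds for $\beta$ with $E$ and $F$ interchanged. This identity explains why the two opposite twists give the same answer.

## 4. The pairings and the orientation

Let $P=\hat p$. Put
$$
p'=1-p,\qquad r=\operatorname{tr}(pEp'F),\qquad s=\operatorname{tr}(pFp'E).
$$
Since $[Y,p]=p'Yp-pYp'$, we have
$$
\operatorname{tr}\big(p[E,p][F,p]\big)=-r,\qquad \operatorname{tr}\big(p'[E,p][F,p]\big)=-s. \tag{10}
$$
Interchanging $E$ and $F$ interchanges $r$ and $s$.

We have $\operatorname{tr}(pEpF)=\operatorname{tr}(pFpE)$, and by (1) the commutator $[E,F]$ acts on $V(N)$ as $[N]_q$. Hence
$$
r-s=\operatorname{tr}(p[E,F])=\sum m_N[N]_q=d. \tag{11}
$$

**Proof of (b).** The degree zero formulas follow from $\varepsilon(P)=p$ and (7). By (6) and (9)–(11),
$$
\langle\tau,P\rangle_\theta=-2(-r+s)=2d .
$$

For $\phi$, put $G=1-2P=(p'-p)^\wedge$ and $\zeta=\operatorname{Tr}_\lambda(G\otimes P\otimes P)$. Again by (9)–(11),
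$$
\alpha(\zeta)=d,\qquad\beta(\zeta)=-d. \tag{12}
$$

The matrices $X=P,p,1$ satisfy $\lambda(X)K^{-2}=K^{-2}X$. So on tensors formed from them, $\operatorname{Tr}_\lambda$ carries the untwisted Hochschild boundary to $b$. Using $GP=PG=-P$ and (7), we find
$$
b\zeta=\operatorname{Tr}_\lambda(-2P\otimes P-G\otimes P)=-\operatorname{Tr}_\lambda(1\otimes P)=-\operatorname{tr}(K^{-2}p)\,1\otimes1. \tag{13}
$$
Moreover $\chi(1,1)=\phi(1,1,1)-\kappa(1,1,1)=0$, so $\chi(b\zeta)=0$. Since $\phi(1,\cdot,\cdot)=0$, we conclude that
$$
\langle\phi,P\rangle_\lambda=\phi(\zeta)=\kappa(\zeta)=\varepsilon(\alpha(\zeta))=d. \qquad∎
$$

**Proof of (c).** We have
$$
\eta_P-\zeta=\operatorname{Tr}_\lambda(-G\otimes p\otimes P-G\otimes P\otimes p+G\otimes p\otimes p).
$$
The entries of $p$ are constants, so $\alpha$ and $\beta$ vanish on this difference. By (6) and (12), we get $\kappa(\eta_P)=d$ and the formulas for $\pi_D$ and $\pi_\wedge$.

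The scalar matrix $p$ commutes with $K$, so under $\operatorname{Tr}_\lambda$ it may be moved cyclically across tensor signs. In the boundary of each of the three terms above, two of the three faces then cancel. What remains is
$$
b(\eta_P-\zeta)=\operatorname{Tr}_\lambda\big((-PG-GP+G)\otimes p\big)=\operatorname{Tr}_\lambda(1\otimes p)=\operatorname{tr}(K^{-2}p)\,1\otimes1 .
$$
Together with (13), this gives $b\eta_P=0$. Hence $\phi(\eta_P)=\kappa(\eta_P)=d$.

For $P=P_1$ we have $d=1$. As $\phi$ is a twisted cyclic cocycle, both homology classes of $\eta_{P_1}$ are nonzero. ∎

## 5. The index and Poincaré duality

**Proof of (d).** Write $D$ also for $1\otimes D$ on $V\otimes\mathcal H$. The projection $P$ preserves the core $V\otimes(M_{-1}\oplus M_1)$, and $[D,P]$ is bounded. So $PDP+(1-P)D(1-P)$ is a bounded self-adjoint perturbation of $D$ and has compact resolvent. Therefore $T$ is Fredholm and $T^*=P\bar\partial_EP$.

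Left multiplication by $u$ is a bijection of $V\otimes\mathcal A$. By (2) and (3),
$$
uP=pu,\qquad f\triangleright(u\xi)=u(f\cdot\xi),\qquad \partial_K(u\xi)=K^{-1}u\,\partial_K\xi .
$$
The last identity shows that $u$ maps $V\otimes M_k$ onto $\bigoplus_NV(N)\otimes M_{N+k}$. The first two then give isomorphisms of $\mathcal U$-modules
$$
L^{\pm}:=P(V\otimes M_{\pm1})\;\cong\;\bigoplus_N (M_{N\pm1})^{\oplus m_N}.
$$

The spin $l$ components $L^\pm_l$ are mutually orthogonal, and they are finite-dimensional by (4). The operators $T$ and $T^*$ commute with the diagonal action. So they restrict to mutually adjoint maps $T_l:L_l^-\to L_l^+$ and $T_l^*:L_l^+\to L_l^-$.

If $T\xi=0$, then $\xi\perp T^*L_l^+$, so the spin $l$ component of $\xi$ lies in $\ker T_l$. Thus $\ker T=\bigoplus_l\ker T_l$, and likewise for $T^*$. Both sums are finite because $T$ is Fredholm. By rank–nullity, in the representation ring,
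$$
[\ker T]-[\ker T^*]=\sum_l\big([L_l^-]-[L_l^+]\big)=\sum_{N\ne0}m_N\operatorname{sgn}(N)\,[V_{(|N|-1)/2}].
$$
The last equality is (4). For $N\neq0$ the modules $M_{N-1}$ and $M_{N+1}$ differ by the single summand $V_{(|N|-1)/2}$, and for $N=0$ they are isomorphic.

That summand has dimension $|N|$, and the trace of $K^2$ on it is $[\,|N|\,]_q$. ∎

**Proof of (e).** The $C^*$-algebra $C(S_q^2)$ is the unitization of the compact operators [P, MNW]. So $K_0\cong\mathbb Z^2$ and $K_1=0$. The intersection form [C] is the integer-valued biadditive form
$$
\langle P,Q\rangle_D=\operatorname{ind}\big((P\otimes JQJ^{-1})\,\bar\partial_F\,(P\otimes JQJ^{-1})\big).
$$

It is antisymmetric for the usual reason, as in [W]. Conjugation by $J$, combined with complex conjugation and the flip of the two matrix factors, exchanges the roles of $P$ and $Q$. It preserves $D$ and reverses $\gamma$, so it changes the sign of the index.

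By (d), $\langle P_1,P_0\rangle_D=1$. So the Gram matrix of $[P_0],[P_1]$ is as stated and has determinant $1$. Let $C$ be the coordinate matrix of these two classes in a basis of $\mathbb Z^2$. Then $(\det C)^2$ divides $1$, so the two classes form a basis. ∎

This completes the proof of the theorem.

**Generators.** Wagner also phrases these values in terms of generators, using Hadfield's computation [H]. That computation says that $HC^{2n}_\theta(\mathcal B)$ has the basis $[\mathcal S^n\varepsilon],[\mathcal S^nh]$, that $\dim HH_2^\lambda(\mathcal B)=1$, and that $\dim HC_2^\lambda(\mathcal B)=2$. Here $\mathcal S$ is the periodicity operator, normalized to preserve the pairings.

The same input gives the same conclusions here. Part (b) determines the whole pairing for $\theta$. The functions $q^N$ and $q^{-N}$ of $N$ are linearly independent, so
$$
[\tau]=\frac{2}{q^{-1}-q}\big([\mathcal Sh]-[\mathcal S\varepsilon]\big),
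$$
and $[\mathcal S\varepsilon],[\phi]$ form a basis of $HC^2_\lambda(\mathcal B)$. Since $\phi(\eta_{P_1})=1$ and $\phi(1,1,1)=0$, the class of $\eta_{P_1}$ spans $HH_2^\lambda(\mathcal B)$. Together with the Chern character of $1$, it forms a basis of $HC_2^\lambda(\mathcal B)$. No other part of this paper uses [H].

## Appendix A. Comparison of conventions

In [W], invariance is defined through a $*$-representation $\rho^\circ$ of the opposite algebra of $\mathcal U$. The involution used there is $Z^\dagger=\lambda(Z)^*$.

The map $f\mapsto K^{-1}S(f)K$ is a $*$-preserving anti-automorphism of $\mathcal U$. So $\rho^\circ(f)=K^{-1}S(f)K$ for a unique $*$-representation on the same space. Equivalently, $\rho^\circ(Sf)=KfK^{-1}$. The dictionary between Wagner's matrices $Z$ and ours is
$$
Z=KXK^{-1}.
$$

- Wagner's adjoint action is $\operatorname{ad}^\circ_R(f)Z=\rho^\circ(S^{-1}f_{(1)})(S^{-2}f_{(2)}\triangleright Z)\rho^\circ(f_{(3)})$. Substituting gives
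$$\operatorname{ad}^\circ_R(S^2f)Z=Kf_{(1)}(f_{(2)}\triangleright X)S(f_{(3)})K^{-1}.$$
So his invariance of $Z$ is condition (5) for $X$.
- His module action satisfies $\pi^\circ(Sf)\xi=K(f\cdot K^{-1}\xi)$. So intertwiners correspond.
- For invariant $X$ we have $\lambda(X)=K^{-2}XK^2$, and hence $Z^\dagger=KX^*K^{-1}$. So projections and equivalences correspond.
- His quantum traces insert $\rho^\circ(K^{\mp2})=K^{\pm2}$, as ours do. His line bundle projections are $KP_NK^{-1}$.

Conjugation by the constant matrix $K$ leaves the quantum traces and $1\otimes D$ unchanged. So the pairings and the indices agree.

## Appendix B. The spectral triple

For completeness we include the verification of the axioms. It follows [SW1] and [W].

By (3), $\partial_E\partial_Fu=FEu$ and $\partial_F\partial_Eu=EFu$. Thus $D^2=[l+\frac12]_q^2$ on the finite-dimensional spin $l$ part of $M_{-1}\oplus M_1$. Hence $D$ is self-adjoint with compact resolvent. Formula (2) gives the stated expression for $[D,a]$, which is bounded. Clearly $\gamma$ commutes with $\mathcal B$ and anticommutes with $D$.

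Put $\vartheta(a)=K^{-1}\triangleright\partial_Ka$. Then $\vartheta^2=\theta$, $h\circ\vartheta=h$ and $\vartheta(a)^*=\vartheta^{-1}(a^*)$. So $J_0a=\vartheta(a)^*$ is an antilinear, antimultiplicative involution mapping $M_k$ onto $M_{-k}$. It is antiunitary because
$$
h\big(\vartheta(a)\,\vartheta^{-1}(a'^*)\big)=h\big(\vartheta(a'^*)\,\vartheta(a)\big)=h(a'^*a).
$$
Conjugation by $J_0$ turns left multiplications into right multiplications. These commute with $\mathcal B$ and $[D,\mathcal B]$, which gives the commutant and first-order conditions.

By (3), $(\partial_Ea)^*=-q^{-1}\partial_F(a^*)$. Also $\vartheta\partial_E=q\,\partial_E\vartheta$. Hence $J_0\partial_E=-\partial_FJ_0$, and $J_0$ anticommutes with both $D$ and $\gamma$. Therefore $J=\gamma J_0$ has the required properties.

## Appendix C. A cyclic representative of Krähmer's class

We construct $\chi$ such that $\phi=\kappa+\chi\circ b$ satisfies $\phi(1,\cdot,\cdot)=0$.

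Any such $\phi$ is a twisted Hochschild cocycle, because $\varepsilon\circ\lambda=\varepsilon$ and the functionals $\varepsilon\partial_E$, $\varepsilon\partial_F$ are derivations of $\mathcal B$ at $\varepsilon$. It is also cyclic, as observed in [Kr]. Indeed, the cocycle identity at $(1,a_0,a_1,a_2)$ reads $\phi(a_0,a_1,a_2)=\phi(\lambda a_2,a_0,a_1)$.

We use Podleś's generators [P, KS], for which $P_1=\left(\begin{smallmatrix}A&B^*\\B&1-q^2A\end{smallmatrix}\right)$ with the weights ordered as $-1,1$. They satisfy $A=A^*$ and
$$
BA=q^2AB,\qquad B^*B=A-A^2,\qquad BB^*=q^2A-q^4A^2 .
$$
The monomials $A^kB^m$ and $B^{*m}A^k$ form a basis of $\mathcal B$, with $A^k$ counted once. Their $\lambda$-eigenvalues are $q^{-2m}$ and $q^{2m}$.

Put $c(a,a')=\kappa(1,a,a')$. By (8) for $P_1$, we have $\varepsilon(\partial_EB)=-q^{-1/2}$ and $\varepsilon(\partial_FB^*)=q^{1/2}$. Each of these two derivations vanishes on all other basis monomials. So $c(B,B^*)=-q$, and $c$ vanishes on all other pairs of basis monomials.

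Define a functional $\nu$ by
$$
\nu(A^{k+1})=\frac1{q\,(q^{2k}-1)}\quad(k\ge1),
$$
with $\nu=0$ on all other basis monomials. Both $c$ and $\nu$ are $\lambda$-invariant.

**Claim.** For all $a,a'\in\mathcal B$,
$$
\nu\big(aa'-\lambda(a')a\big)=c(a,a')-c(\lambda a',a). \tag{14}
$$

*Proof.* Each side, regarded as a bilinear form $w$, satisfies
$$
w(a,a'a'')=w(aa',a'')+w(\lambda(a'')a,a').
$$
For the left side this is a telescoping sum. The right side is a derivation at $\varepsilon$ in each variable, so for it the identity reduces to $w(a',a'')+w(\lambda a'',a')=0$. This holds by $\lambda$-invariance of $c$.

It therefore suffices to check (14) for $a'\in\{A,B,B^*\}$ and $a$ a basis monomial. By $\lambda$-invariance, both sides vanish unless $(a,a')$ is $(A^k,A)$, $(A^kB,B^*)$ or $(B^*A^k,B)$. In the first case both sides are zero.

In the other two cases, $aa'-\lambda(a')a$ equals $q^{2-2k}R_k$ and $-q^{-2k}R_k$, respectively, where
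$$
R_k=(q^{2k}-1)A^{k+1}-(q^{2k+2}-1)A^{k+2},\qquad \nu(R_k)=-q^{-1}\delta_{k0}.
$$
So the left side of (14) is $-q\,\delta_{k0}$ and $q^{-1}\delta_{k0}$, respectively. The right side has the same values. ∎

Now set
$$
\chi(a,a')=\tfrac12\big(\nu(aa')-c(a,a')+\varepsilon(a)\nu(a')-\nu(a)\varepsilon(a')\big).
$$
Then $\chi(1,\cdot)=\nu$, and (14) gives $\chi(a,a')+\chi(\lambda a',a)=\nu(aa')-c(a,a')$. Hence
$$
\phi(1,a,a')=c(a,a')+\chi(a,a')-\chi(1,aa')+\chi(\lambda a',a)=0,
$$
as required.

**Remark.** The finitely supported $\chi$ printed in the arXiv version of [W] gives $\phi(1,B,B^*)=-q$. It therefore does not meet the condition $\phi(1,\cdot,\cdot)=0$ imposed there. The computation of the pairing in [W] uses only that condition and its consequence $\chi(\cdot,1)=0$, so it is valid with the $\chi$ above.
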